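\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bn}{\boldsymbol\nu}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\PLog}{\operatorname{PLog}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[The framed LMOV conjecture by counting flags]
{A short proof of the framed LMOV conjecture by counting flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

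\begin{abstract}
We give a short proof of the framed Labastida--Mari\~no--Ooguri--Vafa conjecture for all oriented links, a recent theorem of Liu, Peng and Zhu. The reformulated invariants of a closed positive braid are expressed as weighted counts of chains of flags over a field of characteristic $p$. Modulo scalars, the automorphism groups of these chains are $p$-groups, and this excludes all the unwanted poles at once.
\end{abstract}

\maketitle

\section{Introduction}

The Labastida--Mari\~no--Ooguri--Vafa (LMOV) conjecture comes from the description of Wilson loops in Chern--Simons theory by open topological strings \cite{OV,LMV,LM,MV}. Mathematically it is a statement about cancellation. Colored HOMFLY--PT invariants have poles at roots of unity, yet a suitable logarithm of their generating series should have integer coefficients and nothing worse than a double pole at $q^2=1$. The case of zero framing is the subject of \cite{LP}. The statement for arbitrary framings is Conjecture~5.2 of \cite{CLPZ}, and Liu, Peng and Zhu \cite{LPZ} recently proved it by a local analysis at each root of unity. We give a shorter proof, in which $q$ is specialized to a prime power and the invariants are computed by counting. We first recall the definitions.

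\subsection{Notation and framing conventions}
Put
\[
 \{m\}=q^m-q^{-m},\qquad z=\{1\},\qquad v=z^2.
\]
The framed HOMFLY--PT polynomial $\mathcal H$ satisfies $\mathcal H(\mathcal L_+)-\mathcal H(\mathcal L_-)=z\mathcal H(\mathcal L_0)$. A positive curl multiplies it by $a$, and its value on the unknot is $(a-a^{-1})/z$. For a partition $A$, let $Q_A$ be the Schur color in the skein of the annulus, $A^t$ the transpose, and $\kappa_A=\sum_iA_i(A_i-2i+1)$.

Let $\mathcal L_{\vec\tau}$ be an oriented link with $L$ components and framings $\vec\tau\in\Z^L$. For a tuple of partitions $\vec A=(A^1,\dots,A^L)$, the \emph{signed $q$-framed invariant} is
\begin{equation}\label{eq:W}
 W^{\vec\tau}_{\vec A}
 =(-a^{-1})^{\sum_c\tau_c|A^c|}\,\mathcal H(\mathcal L_{\vec\tau}\star Q_{\vec A}),
\end{equation}
where $\star$ denotes the satellite in which the $c$th component carries $Q_{A^c}$. This is the framing-independent invariant multiplied by $(-1)^{\sum\tau_c|A^c|}q^{\sum\tau_c\kappa_{A^c}}$, as in \cite{LPZ}.

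Let $x,y^1,\dots,y^L$ be infinite sets of variables. For a symmetric function $f$ we write $f[x/z]$, $f[1/z]$ and $f[(a-a^{-1})/z]$ for the results of replacing each power sum $p_m$ by $p_m(x)/\{m\}$, by $1/\{m\}$ and by $(a^m-a^{-m})/\{m\}$. We abbreviate $\prod_cs_{A^c}[y^c/z]$ to $s_{\vec A}[y/z]$. The Adams operation $\Psi_d$ raises $q$, $a$ and all the variables to the $d$th power. For a series $Z$ with constant term $1$,
\[
 \PLog Z=\sum_{d\ge1}\frac{\mu(d)}d\Psi_d\log Z,
 \qquad\text{so that}\qquad
 \log Z=\sum_{d\ge1}\frac1d\Psi_d\PLog Z.
\]
The \emph{reformulated invariants} $P^{\vec\tau}_{\vec A}$ are defined by
\begin{equation}\label{eq:P}
 \PLog\sum_{\vec A}W^{\vec\tau}_{\vec A}\,s_{\vec A}[y/z]
 =\sum_{\vec A\ne\vec\varnothing}P^{\vec\tau}_{\vec A}\,s_{\vec A}(y).
\end{equation}

\subsection{Main results}
We work with closed braids in the solid torus. There the closure of a braid $\beta$, blackboard framed and colored by $\vec A$, expands as $\sum_BC^B_{\vec A}(q)\,Q_B$; the coefficients are the traces \eqref{eq:C} below. Set
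\begin{equation}\label{eq:Omega}
 \Omega_\beta=\sum_{\vec A,B}C^B_{\vec A}\;s_{B^t}[x/z]\,s_{\vec A^t}[y/z],
 \qquad
 \Phi_\beta=\PLog\Omega_\beta.
\end{equation}
A \emph{coefficient} of such a series means the coefficient of a monomial in $x,y^1,\dots,y^L$. It is a rational function of $q$. The central step is the following statement, proved in Section~\ref{sec:count}.

\begin{theorem}\label{thm:values}
Let $\beta$ be a positive braid, and let $f(q)$ be a coefficient of $v\Phi_\beta$ in $x$-degree $N$. If $q$ is a power of a prime $p$ and $q^2\equiv1\pmod N$, then $f(q)\in\Z[1/p]$.
\end{theorem}

A rational function with this property is a Laurent polynomial. In Section~\ref{sec:rational} we prove this and pass to arbitrary braids. In Section~\ref{sec:integral} an expansion in $q^{-1}$ shows that its coefficients are integers, which gives the next result.

\begin{theorem}\label{thm:braid}
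For every braid $\beta$, all coefficients of $v\Phi_\beta$ lie in $\Z[v]$.
\end{theorem}

The framed LMOV conjecture follows by a substitution in $x$ and $y$.

\begin{theorem}\label{thm:LMOV}
For every oriented link, every $\vec\tau\in\Z^L$ and every $\vec A\ne\vec\varnothing$,
\[
 vP^{\vec\tau}_{\vec A}\in\Z[v,a^{\pm1}].
\]
That is, $P^{\vec\tau}_{\vec A}$ is a finite integer combination of the monomials $z^{2g-2}a^j$ with $g\ge0$ and $j\in\Z$.
\end{theorem}

The results of representation theory that we quote are classical. They are stated as (H1)--(H3) in Section~\ref{sec:prelim} and (G1)--(G2) in Section~\ref{sec:cuspidal}.

\subsection{Related works}
The proof in \cite{LPZ} combines a denominator estimate for cumulants, two crossing congruences in Hecke algebras localized at roots of unity, a cabling argument and a Dwork-type lemma. We use none of these. We do follow \cite{LPZ} in proving polynomiality over $\Q$ before integrality, and we refer to that paper for the history of the conjecture and its special cases.

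Our method comes from the arithmetic of character varieties. Hausel and Rodriguez-Villegas \cite{HRV} twist by a central root of unity, which makes the projective linear group act freely and turns a character sum into a plethystic logarithm; see also \cite{HLRV}, and \cite{HMW} for wild character varieties. Shende, Treumann and Zaslow \cite{STZ} related the chains of flags attached to a positive braid to the HOMFLY--PT polynomial. Leverson and Rutherford \cite{LR} obtained specializations of colored invariants from higher-rank counts over finite fields. Closest to our counting formula are the conjectures of \cite{DDP,CDDNP}, which extract polynomial invariants of wild character varieties from the Gopakumar--Vafa expansion of colored invariants of torus links. Proposition~\ref{prop:log} is a formula of this kind for every positive braid; that formula and its application to the LMOV conjecture are the contribution of this paper. Mellit \cite{Mellit} proved an analogous double-pole statement for the series of \cite{HLRV} by other means.

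The material of Section~\ref{sec:cuspidal} is essentially due to Green \cite{Green}, Howlett--Lehrer \cite{HL} and Joyal--Street \cite{JS}. We include proofs because the signs and normalizations matter.

\subsection{AI disclosure}
The argument and the text were produced by an AI system. They have not been checked by computer or by a referee.

\section{Partitions, Hecke algebras, and the braid partition function}\label{sec:prelim}

\subsection{Partitions and symmetric functions}
Our reference is \cite[Chapter~I]{Macdonald}. The substitution $p_m\mapsto-p_m$ acts on Schur functions by
\begin{equation}\label{eq:minus}
 s_\lambda\longmapsto(-1)^{|\lambda|}s_{\lambda^t}.
\end{equation}
Since $1/\{m\}=\sum_{j\ge1}q^{(1-2j)m}$, the series $s_\lambda[x/z]$ is the Schur function of the variables $q^{1-2j}x_i$. Its coefficients therefore lie in $\Z((q^{-1}))$, and $s_\lambda[1/z]>0$ for real $q>1$. Put
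\[
 R=\Z[q^{\pm1},\{m\}^{-1}:m\ge1]\subset\Z((q^{-1})).
\]
All rational functions that we evaluate below lie in $R\otimes\Q$, so they are defined at every real $q>1$.

\subsection{The Hecke algebra}
Let $\HH_n$ be the quotient of the group algebra over $R$ of the $n$-strand braid group by the relations $T_i^2=1+zT_i$, where $T_i$ is the image of the generator $\sigma_i$. It has the standard basis $T_w$, $w\in S_n$. We use three standard facts \cite{Jones,Wenzl,Mathas,AM}.

\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item $\HH_n$ is the product of the matrix algebras $\operatorname{End}_R(S^\lambda)$, $\lambda\vdash n$. The Jucys--Murphy elements $T_{i-1}\cdots T_1T_1\cdots T_{i-1}$, $1\le i\le n$, act diagonally on $S^\lambda$. On each basis vector their eigenvalues are the $q^{2j}$, with $j$ running through the contents of $\lambda$. Their product, the full twist, acts by $q^{\kappa_\lambda}$.
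\item The map $\ch(h)=\sum_\lambda\Tr(h\mid S^\lambda)s_\lambda$ satisfies $\ch(h\otimes h')=\ch(h)\ch(h')$.
\item The closure of $h\in\HH_n$ has framed HOMFLY--PT polynomial
\[
 \sum_\lambda\Tr(h\mid S^\lambda)\,s_\lambda[(a-a^{-1})/z].
\]
\end{enumerate}
Fix an idempotent $E_\lambda$ of rank one in $\operatorname{End}_R(S^\lambda)$. The color $Q_\lambda$ is its annular closure.

Every permutation $w\ne1$ has a reduced word in which the highest generator occurs exactly once. We use this in the next lemma and again in Lemma~\ref{lem:irreducibles}.

\begin{lemma}\label{lem:weights}
For $w\in S_n$, we have
$\sum_{\lambda\vdash n}s_{\lambda^t}[1/z]\Tr(T_w\mid S^\lambda)=z^{-n}\delta_{w,1}$.
\end{lemma}
\begin{proof}
By (H3) and \eqref{eq:minus}, the left side is $(-1)^n$ times the coefficient of $a^{-n}$ in the polynomial of the closure of $T_w$. For $w=1$ this polynomial is $((a-a^{-1})/z)^n$. For $w\ne1$, removing a positive curl shows that it is $a$ times the polynomial of an element of $\HH_{n-1}$, so $a^{-n}$ does not occur.
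\end{proof}

\subsection{Cabled braids}
Let $\beta$ be a braid on $k$ strands whose closure has $L$ components. Write $c(i)$ for the component containing the $i$th strand. Let $k_c$ be the number of strands of the $c$th component and $\tau_c$ its self-writhe, which is its blackboard framing. These strands are permuted cyclically, so $\tau_c\equiv k_c-1\pmod2$. Put $\eps_c=(-1)^{\tau_c}$.

For $\vec n\in\Z_{\ge0}^L$, let $\beta^{\vec n}$ be obtained by replacing the $i$th strand with $n_{c(i)}$ parallel strands. It has $N=\sum_ck_cn_c$ strands. Let $r(\vec n)$ be its number of crossings, for a fixed word representing $\beta$. Two distinct components cross an even number of times, so
\begin{equation}\label{eq:parity}
 r(\vec n)\equiv\sum_c\tau_cn_c\equiv N+\sum_cn_c\pmod2.
\end{equation}

For $|A^c|=n_c$ and $|B|=N$, define
\begin{equation}\label{eq:C}
 C^B_{\vec A}=\Tr\bigl(\beta^{\vec n}E_{\vec A}\mid S^B\bigr)\in R,
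 \qquad E_{\vec A}=E_{A^{c(1)}}\otimes\cdots\otimes E_{A^{c(k)}},
\end{equation}
and put $C^B_{\vec A}=0$ if $|B|\ne N$. Elements of $\HH_{n_c}$ slide along the cables. Hence $C^B_{\vec A}$ is unchanged when the $E_{A^c}$ are replaced by conjugates, and the closure of $\beta^{\vec n}E_{\vec A}$ is the satellite $\mathcal L_{\vec\tau}\star Q_{\vec A}$ of the closure $\mathcal L_{\vec\tau}$ of $\beta$ (compare \cite{LinZheng}). By (H3),
\begin{equation}\label{eq:satellite}
 \mathcal H(\mathcal L_{\vec\tau}\star Q_{\vec A})=\sum_BC^B_{\vec A}\,s_B[(a-a^{-1})/z].
\end{equation}
We write $\Omega_N$ and $\Phi_N$ for the parts of $\Omega_\beta$ and $\Phi_\beta$ of degree $N$ in $x$. They involve only those $y$-degrees $\vec n$ for which $\sum_ck_cn_c=N$. In particular $\Omega_0=1$.

\subsection{Symmetry in \texorpdfstring{$q$}{q}}
\begin{lemma}\label{lem:symmetry}
The coefficients of $\Phi_\beta$ lie in $\Q(v)$.
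\end{lemma}
\begin{proof}
Each of the substitutions $q\mapsto-q$ and $q\mapsto q^{-1}$ extends to a ring automorphism of $\HH_n$ with $T_i\mapsto-T_i$. Both automorphisms fix the Jucys--Murphy elements. By (H1), the first preserves each matrix factor and the second exchanges the factors $\lambda$ and $\lambda^t$. Therefore
\[
 C^B_{\vec A}(-q)=(-1)^{r(\vec n)}C^B_{\vec A}(q),\qquad
 C^B_{\vec A}(q^{-1})=(-1)^{r(\vec n)}C^{B^t}_{\vec A^t}(q).
\]
The two substitutions send $s_\lambda[x/z]$ to $(-1)^{|\lambda|}s_\lambda[x/z]$ and to $(-1)^{|\lambda|}s_{\lambda^t}[x/z]$, respectively. By \eqref{eq:parity}, both fix $\Omega_\beta$. Their common fixed field is $\Q(v)$, and $\Psi_d$ preserves this field because $\Psi_dv=\{d\}^2\in\Z[v]$.
\end{proof}

\section{Cuspidal representations and the Hecke relation}\label{sec:cuspidal}

\subsection{Setup and standard inputs}
In this section and the next, $q$ is a power of a prime $p$. Adams operations are always applied before $q$ is given this value. Let $\F$ be the field with $q^2$ elements, and let $G_n=\GL_n(\F)$.

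A complex representation $M$ of $G_n$ is said to have \emph{degree} $n$. We regard it as a functor $V\mapsto M(V)$ on the category of $n$-dimensional $\F$-vector spaces and their isomorphisms. Parabolic induction is the product
\[
 (M_1\circ\cdots\circ M_k)(V)=\bigoplus_FM_1(\gr_1F)\otimes\cdots\otimes M_k(\gr_kF).
\]
Here $F$ runs over the flags $0=F_0\subseteq\cdots\subseteq F_k=V$ for which $\gr_iF=F_i/F_{i-1}$ has dimension $\deg M_i$. The corresponding product of class functions is
\begin{equation}\label{eq:induction}
 (f_1\circ\cdots\circ f_k)(g)=\sum_{F:\,gF=F}\ \prod_if_i(g|_{\gr_iF}).
\end{equation}

An irreducible representation $\rho$ of degree $d_\rho\ge1$ is \emph{cuspidal} if it has no nonzero vector fixed by the unipotent radical of a proper parabolic subgroup. Let $\omega_\rho$ be its central character. Sums and products over $\rho$ run over the isomorphism classes of cuspidals, taken in a fixed order. We quote the following from \cite{Green}; see also \cite{Zelevinsky} and \cite[Chapter~IV]{Macdonald}.

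\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item Every irreducible representation occurs in a product of cuspidals. For cuspidals $\rho_i,\rho'_j$, the dimension of $\operatorname{Hom}(\rho_1\circ\cdots\circ\rho_m,\rho'_1\circ\cdots\circ\rho'_l)$ is the number of bijections $\pi$ with $\rho_i\cong\rho'_{\pi(i)}$ for all $i$.
\item The cuspidals of degree $d$ correspond bijectively to the orbits of size $d$ of $\theta\mapsto\theta^{q^2}$ on the characters $\theta$ of $\F_{q^{2d}}^\times$. If $\rho$ corresponds to $\theta$, then $\omega_\rho=\theta|_{\F^\times}$ and $\dim\rho=\prod_{i=1}^{d-1}(q^{2i}-1)$.
\end{enumerate}
The dimension formula is equivalent to
\begin{equation}\label{eq:cuspdim}
 |G_d|/\dim\rho=q^{d^2}\{d\}.
\end{equation}

\subsection{The braiding}
For $M,M'$ of degrees $m,m'$, define $b_{M,M'}:M\circ M'\to M'\circ M$ as follows. Its component
\[
 M(U)\otimes M'(V/U)\longrightarrow M'(U')\otimes M(V/U')
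\]
is zero unless $V=U\oplus U'$. In that case $U\cong V/U'$ and $V/U\cong U'$, and the component is $q^{-mm'}$ times the flip of the two factors. This is a rescaling of the braiding of Joyal and Street \cite{JS}.

The map $b_{M,M'}$ is natural in $M$ and $M'$. For $U_1\subseteq U_2\subseteq V$, choosing a complement of $U_2$ amounts to choosing a complement $U_2'/U_1$ of $U_2/U_1$ in $V/U_1$ and then a complement of $U_1$ in $U_2'$. This observation and its dual give the hexagon identities
\[
 b_{M\circ M',M''}=(b_{M,M''}\circ1)(1\circ b_{M',M''}),\qquad
 b_{M,M'\circ M''}=(1\circ b_{M,M''})(b_{M,M'}\circ1).
\]

\begin{lemma}\label{lem:hecke}
Let $\rho,\rho'$ be cuspidal and $d=d_\rho$. Then
\[
 b_{\rho',\rho}\,b_{\rho,\rho'}=1\quad\text{if }\rho\not\cong\rho',
 \qquad
 b_{\rho,\rho}^2=1+\omega_\rho(-1)\{d\}\,b_{\rho,\rho}.
\]
\end{lemma}
\begin{proof}
Let $d'=d_{\rho'}$, and consider the component
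\[
 K:\rho(U)\otimes\rho'(V/U)\longrightarrow\rho(W)\otimes\rho'(V/W)
\]
of $b_{\rho',\rho}b_{\rho,\rho'}$. It is a sum over the common complements of $U$ and $W$, and it commutes with their common stabilizer. If $W=U$, each of the $q^{2dd'}$ complements contributes $q^{-2dd'}$ times the identity, so $K=1$. Now let $W\ne U$.

Suppose that $U\cap W\ne0$. The elements $1+u$ with $u(V)\subseteq U\cap W$ and $u(W)=0$ act trivially on $W$, $V/W$ and $V/U$. On $U$ they induce the unipotent radical of the stabilizer of $U\cap W$. Since $\rho$ is cuspidal, $K=0$.

Suppose that $U+W\ne V$. The elements $1+u$ with $u(V)\subseteq W$ and $u(U+W)=0$ act trivially on $W$, $V/W$ and $U$. On $V/U$ they induce the unipotent radical of the stabilizer of $(U+W)/U$. Since $\rho'$ is cuspidal, $K=0$.

In the remaining case $V=U\oplus W$. Then $K$ is a $\GL(U)\times\GL(W)$-map from $\rho(U)\otimes\rho'(W)$ to $\rho(W)\otimes\rho'(U)$, so it vanishes unless $\rho\cong\rho'$. Let $\rho'=\rho$. The common complements are the spaces $(1-\varphi)U$, with $\varphi:U\to W$ an isomorphism. Such a complement transports $U$ to $W$ by $\varphi$, and $V/U\cong W$ to $V/W\cong U$ by $-\varphi^{-1}$. Schur orthogonality gives
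\[
 K=q^{-2d^2}\sum_\varphi\rho(\varphi)\otimes\rho(-\varphi^{-1})
 =q^{-2d^2}\omega_\rho(-1)\frac{|G_d|}{\dim\rho}\cdot\mathrm{flip}.
\]
By \eqref{eq:cuspdim}, this is $\omega_\rho(-1)\{d\}$ times the component of $b_{\rho,\rho}$.
\end{proof}

Thus $b$ is invertible on cuspidals, and hence on all representations by (G1). So $b$ is a braiding, and braids with strands labeled by representations act on their products. In particular, $T_i\mapsto\omega_\rho(-1)\sigma_i$ defines an action on $\rho^{\circ m}$ of the algebra $\HH_m$ specialized at $q^{d_\rho}$.

\subsection{Irreducible characters}
Let $\bl=(\lambda_\rho)$ be a family of partitions, almost all empty, and put $m_\rho=|\lambda_\rho|$. Let $I_{\mathbf m}$ be the product of the $\rho^{\circ m_\rho}$, and let $M_{\bl}\subseteq I_{\mathbf m}$ be the image of $\bigotimes_\rho E_{\lambda_\rho}$. It has degree $n=\sum_\rho d_\rho m_\rho$ and central character $\omega_{\bl}=\prod_\rho\omega_\rho^{m_\rho}$. Write $\chi_{\bl}$ for its character. By (H1), $I_{\mathbf m}$ is the direct sum of the spaces $M_{\bl}\otimes\bigotimes_\rho S^{\lambda_\rho}$. Hence for $h=\bigotimes_\rho h_\rho$ with $h_\rho\in\HH_{m_\rho}$,
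\begin{equation}\label{eq:bitrace}
 \Tr(gh\mid I_{\mathbf m})=\sum_{\bl}\chi_{\bl}(g)\prod_\rho\Psi_{d_\rho}\Tr(h_\rho\mid S^{\lambda_\rho}).
\end{equation}

\begin{lemma}\label{lem:irreducibles}
The $\chi_{\bl}$ are the irreducible characters of the groups $G_n$, each listed once, and
\begin{equation}\label{eq:degree}
 q^{n^2}\frac{\chi_{\bl}(1)}{|G_n|}=\prod_\rho\Psi_{d_\rho}\bigl(s_{\lambda_\rho^t}[1/z]\bigr).
\end{equation}
If $X_\rho$ are independent alphabets, the linear map $\chi_{\bl}\mapsto\prod_\rho s_{\lambda_\rho}(X_\rho)$ takes the product $\circ$ to the product of symmetric functions.
\end{lemma}
\begin{proof}
The quantity $q^{n^2}\dim M/|G_n|$ is multiplicative for $\circ$. So it suffices to prove \eqref{eq:degree} for summands of $\rho^{\circ m}$, with $n=md$ and $d=d_\rho$. For $w\ne1$, some $T_i$ occurs exactly once in a reduced word for $w$. Then $T_w$ changes the subspace $F_i$ of every flag, so its trace on $\rho^{\circ m}$ is zero. With \eqref{eq:cuspdim} this gives
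\[
 q^{n^2}\Tr(T_w\mid\rho^{\circ m})/|G_n|=\{d\}^{-m}\delta_{w,1}.
\]
Compare \eqref{eq:bitrace} at $g=1$ with Lemma~\ref{lem:weights} at $q^d$. The characters of the $S^\lambda$ are linearly independent, so \eqref{eq:degree} follows.

In particular every $M_{\bl}$ is nonzero. By (G1),
\[
 \dim\operatorname{End}(I_{\mathbf m})=\prod_\rho m_\rho!=\sum_{\bl}\prod_\rho(\dim S^{\lambda_\rho})^2,
\]
which forces the $M_{\bl}$ in $I_{\mathbf m}$ to be irreducible and pairwise distinct. By (G1) again, every irreducible occurs in exactly one $I_{\mathbf m}$.

Finally, after reordering factors by the braiding, $M_{\bl}\circ M_{\bn}$ is the image of $\bigotimes_\rho(E_{\lambda_\rho}\otimes E_{\nu_\rho})$. The last assertion follows from \eqref{eq:bitrace} and (H2).
\end{proof}

For $g\in G_n$ define
\begin{equation}\label{eq:Theta}
 \Theta(x;g)=\sum_{\deg M_{\bl}=n}\chi_{\bl}(g)\prod_\rho\Psi_{d_\rho}\bigl(s_{\lambda_\rho^t}[x/z]\bigr).
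\end{equation}

\begin{lemma}\label{lem:Theta}
The series $\Theta(x;g)$ has integer coefficients, and it vanishes unless $g$ is unipotent.
\end{lemma}
\begin{proof}
Let $\Theta(x)$ be the sum over all $n$ of these class functions. By the dual Cauchy identity, the map of Lemma~\ref{lem:irreducibles} sends it to
\[
 \prod_\rho\exp\sum_{m\ge1}\frac{(-1)^{m-1}}m\,\frac{p_{md_\rho}(x)}{\{md_\rho\}}\,p_m(X_\rho).
\]
Hence $\Theta(x)=\Theta(x_1)\circ\Theta(x_2)\circ\cdots$. For a single variable, \eqref{eq:degree} gives $\Theta(x_1)=\sum_nq^{n^2}x_1^n\delta_n$, where $\delta_n=\sum_\chi\chi(1)\chi/|G_n|$ is the indicator function of $1\in G_n$. By \eqref{eq:induction}, the coefficient of $x_1^{m_1}\cdots x_s^{m_s}$ in $\Theta(x;g)$ is $q^{\sum m_i^2}$ times the number of $g$-stable flags of type $(m_1,\dots,m_s)$ on whose graded pieces $g$ acts trivially.
\end{proof}

\subsection{The trace of a colored braid}
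Color the $c$th component of $\beta$ by $M_c=M_{\bl^c}$, so that $\beta$ acts on $M=M_{c(1)}\circ\cdots\circ M_{c(k)}$. Put $\vec\lambda_\rho=(\lambda^1_\rho,\dots,\lambda^L_\rho)$.

\begin{proposition}\label{prop:trace}
For every $g$,
\[
 \Tr(g\beta\mid M)=\prod_c\omega_{\bl^c}(\eps_c)\;\sum_{\bn}\chi_{\bn}(g)\prod_\rho\Psi_{d_\rho}C^{\nu_\rho}_{\vec\lambda_\rho}.
\]
\end{proposition}
\begin{proof}
Each $M_c$ is cut out of a product of cuspidals by an idempotent. By naturality and the hexagon identities, we may replace $\beta$ by its cable, with strands labeled by these cuspidals, composed with the idempotents. By Lemma~\ref{lem:hecke}, switching a crossing between strands with different labels does not change the operator. We may therefore place different labels in different layers. Sliding the layers apart conjugates the operator into the $\circ$-product of its layers.

The layer of $\rho$ is $\beta^{\vec m}E_{\vec\lambda_\rho}$ with $m_c=|\lambda^c_\rho|$, where each crossing of $\beta^{\vec m}$ acts as $\omega_\rho(-1)T_i^{\pm1}$. By \eqref{eq:parity}, these signs multiply to $\prod_c\omega_\rho(\eps_c)^{m_c}$. Now apply \eqref{eq:bitrace} and \eqref{eq:C}.
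\end{proof}

\section{From chains of flags to the plethystic logarithm}\label{sec:count}

In this section $\beta=\sigma_{i_\ell}\cdots\sigma_{i_1}$ is a positive braid.

\subsection{Closed chains}
Fix $\vec n$, and put $N=\sum_ck_cn_c$ and $V=\F^N$. A \emph{closed chain of type $\vec n$} consists of an element $g\in\GL(V)$ and $k$-step flags $F^0,\dots,F^\ell$ in $V$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $\dim\gr_iF^0=n_{c(i)}$ for all $i$, and $gF^\ell=F^0$.
\item For $i=i_j$, the flags $F^{j-1}$ and $F^j$ agree except in their $i$th subspaces, and these have complementary images in $F^j_{i+1}/F^j_{i-1}$.
\end{enumerate}
Condition (ii) gives isomorphisms $\gr_iF^{j-1}\cong\gr_{i+1}F^j$ and $\gr_{i+1}F^{j-1}\cong\gr_iF^j$. Thus the graded pieces are transported along the strands of $\beta$, and $g$ closes the strands up. Transport once around the $c$th component is an element $\gamma_c\in G_{n_c}$, defined up to conjugacy. We call it the \emph{monodromy}.

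\begin{lemma}\label{lem:chains}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $M_c$ has degree $n_c$ and character $\chi_c$, then
\[
 \Tr(g\beta\mid M_{c(1)}\circ\cdots\circ M_{c(k)})=q^{-r(\vec n)}\sum_{F^\bullet}\prod_c\chi_c(\gamma_c),
\]
where the sum is over the closed chains of type $\vec n$ with the given $g$.
\item Every closed chain, over any field, satisfies $\det g=\prod_c\det(\eps_c\gamma_c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By the definition of $b$, the diagonal block of $g\beta$ at $F^0$ is a sum over the closed chains starting at $F^0$. Each term is $q^{-r(\vec n)}$ times a map that permutes the tensor factors along the strands and applies the transport. The trace of such a map is the product, over the cycles of the permutation, of the traces of the composite maps.

(b) A flag identifies the line $\det V$ with $\bigotimes_i\det(\gr_iF)$. At a crossing between pieces of dimensions $m$ and $m'$, the identifications given by the two flags differ from the transport by the sign $(-1)^{mm'}$. Hence $\det g=(-1)^{r(\vec n)}\prod_c\det\gamma_c$, and \eqref{eq:parity} gives the claim.
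\end{proof}

\subsection{The twisted count}
For $\zeta\in\F^\times$ define
\begin{equation}\label{eq:count}
 \mathcal N_\zeta=\sum_{\vec n}\frac{q^{-r(\vec n)}}{|G_N|}
 \sum_{(g,F^\bullet)}\Theta(x;\zeta g^{-1})\prod_c\Theta(y^c;\eps_c\gamma_c),
\end{equation}
where the inner sum is over all closed chains of type $\vec n$. The term indexed by $\vec n$ has degree $N=\sum_ck_cn_c$ in $x$ and degree $n_c$ in $y^c$.

\begin{proposition}\label{prop:log}
If $\zeta$ has order $N$, the part of $\mathcal N_\zeta$ of $x$-degree $N$ is $(q^2-1)\Phi_N$.
\end{proposition}
\begin{proof}
Expand every $\Theta$ in irreducible characters by \eqref{eq:Theta}. Since $\eps_c$ is central and $\eps_c^2=1$, Lemma~\ref{lem:chains}(a) and Proposition~\ref{prop:trace} give
\[
 q^{-r(\vec n)}\sum_{F^\bullet}\prod_c\chi_{\bl^c}(\eps_c\gamma_c)
 =\sum_{\bn}\chi_{\bn}(g)\prod_\rho\Psi_{d_\rho}C^{\nu_\rho}_{\vec\lambda_\rho}.
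\]
Averaging over $g$ against $\chi_{\bn}(\zeta g^{-1})$ selects the coefficient of $\chi_{\bn}$ and multiplies it by $\omega_{\bn}(\zeta)$. Therefore
\[
 \mathcal N_\zeta
 =\sum_{\bn,\bl^1,\dots,\bl^L}\ \prod_\rho\omega_\rho(\zeta)^{|\nu_\rho|}\,
 \Psi_{d_\rho}\Bigl(C^{\nu_\rho}_{\vec\lambda_\rho}\,s_{\nu_\rho^t}[x/z]\,s_{\vec\lambda_\rho^{\,t}}[y/z]\Bigr).
\]
This sum factors over the cuspidals, and by \eqref{eq:Omega},
\[
 \mathcal N_\zeta=\prod_\rho\ \sum_{m\ge0}\omega_\rho(\zeta)^m\,\Psi_{d_\rho}\Omega_m.
\]
Now $\log\Omega_\beta=\sum_{j,m\ge1}\Psi_j\Phi_m/j$, and $\Psi_j\Phi_m$ has $x$-degree $jm$. Collecting the terms with $jd_\rho=e$, we obtain
\[
 \log\mathcal N_\zeta
 =\sum_{e,m\ge1}\frac{\Psi_e\Phi_m}e\sum_{\rho:\ d_\rho\mid e}d_\rho\,\omega_\rho(\zeta^m)^{e/d_\rho}.
\]

Every character of $\F_{q^{2e}}^\times$ is, in a unique way, the composite of the norm to $\F_{q^{2d}}^\times$ with a character $\theta$ whose orbit has size $d$, for some $d\mid e$. Its value at $\zeta^m$ is then $\theta(\zeta^m)^{e/d}$. By (G2), the inner sum above is the sum of all characters of $\F_{q^{2e}}^\times$ at $\zeta^m$. It equals $q^{2e}-1$ if $N\mid m$, and $0$ otherwise. Thus $\log\mathcal N_\zeta$ is $(q^2-1)\Phi_N$ plus terms of higher $x$-degree. Exponentiating proves the proposition.
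\end{proof}

\subsection{Stabilizers}
The group $G_N$ acts on closed chains by conjugating $g$ and moving the flags. Scalars act trivially.

\begin{lemma}\label{lem:stabilizer}
Let $\zeta$ have order $N=\dim V$. Consider a closed chain for which $\zeta g^{-1}$ and all $\eps_c\gamma_c$ are unipotent. Its stabilizer in $G_N$ has order $q^2-1$ times a power of $p$.
\end{lemma}
\begin{proof}
Let $s$ be an element of the stabilizer of order prime to $p$. Extend scalars to $\overline\F$, where $s$ is diagonalizable, and let $V'\ne0$ be an eigenspace. Every subspace in the chain is the sum of its intersections with the eigenspaces, and $g$ and the transport maps commute with $s$. So $g|_{V'}$ and the flags $F^j\cap V'$ form a closed chain in $V'$, whose monodromies are restrictions of the $\gamma_c$. Lemma~\ref{lem:chains}(b) for this chain reads $\zeta^{\dim V'}=1$. Hence $\dim V'=N$, and $s$ is a scalar. It follows that every element of the stabilizer has $p$-power order modulo $\F^\times$.
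\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Since $N\mid q^2-1$, there is $\zeta\in\F^\times$ of order $N$. The summand in \eqref{eq:count} is constant on $G_N$-orbits. By Lemma~\ref{lem:Theta}, it has integer coefficients and is supported on the chains considered in Lemma~\ref{lem:stabilizer}. A coefficient of $\mathcal N_\zeta$ in $x$-degree $N$ is thus $q^{-r(\vec n)}$ times a sum, over orbits, of integers divided by the orders of the stabilizers. So it lies in $(q^2-1)^{-1}\Z[1/p]$. By Proposition~\ref{prop:log}, the coefficients of $v\Phi_N=q^{-2}(q^2-1)^2\Phi_N$ lie in $\Z[1/p]$.
\end{proof}

\begin{remark}
Here is a check of the normalizations. For $\beta=\sigma_1$ we have $C^{(2)}_{(1)}=q$ and $C^{(1,1)}_{(1)}=-q^{-1}$, which gives $v\Phi_2=s_{(1,1)}(x)p_1(y)$. On the other side, take $q$ odd and $\zeta=\eps_1=-1$. A contributing chain consists of two distinct lines and an element $g$ whose matrix in an adapted basis is $\left(\begin{smallmatrix}-2&u\\-u^{-1}&0\end{smallmatrix}\right)$. These chains form one orbit, with stabilizer $\F^\times$. Its contribution to \eqref{eq:count} is $q^{-1}\cdot q^2s_{(1,1)}(x)\cdot qp_1(y)/(q^2-1)$, which equals $(q^2-1)\Phi_2$.
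\end{remark}

\section{Rational polynomiality}\label{sec:rational}

From now on $q$ is again an indeterminate.

\begin{proposition}\label{prop:rational}
For every braid $\beta$, the coefficients of $v\Phi_\beta$ lie in $\Q[q^{\pm1}]$.
\end{proposition}
\begin{proof}
First let $\beta$ be positive, and let $f$ be a coefficient in $x$-degree $N$. Choose a prime $p\nmid N$. By Theorem~\ref{thm:values}, $f(p^j)\in\Z[1/p]$ for infinitely many $j$. Write $f=A/B$ with $A\in\Z[q^{\pm1}]$, $B\in\Z[q]$ and $B(0)\ne0$, where $A$ and $B$ are coprime in $\Q[q^{\pm1}]$. There are $A',B'\in\Z[q^{\pm1}]$ and an integer $m\ne0$ with $AA'+BB'=m$. Hence $m/B(p^j)\in\Z[1/p]$ for infinitely many $j$. For large $j$, the integers $B(p^j)$ and $B(0)$ have the same $p$-adic valuation. So $B(p^j)$ divides $mB(0)$ infinitely often, and $B$ is constant.

Now let $\beta$ be arbitrary, and let $\Delta^2$ be the full twist on $k$ strands. It is central and each $\Delta^2\sigma_i^{-1}$ is positive, so $\beta\Delta^{2j}$ is positive for all large $j$. The cable of $\Delta^2$ is the full twist on all $N$ strands times the inverse full twist on each of the $k$ bands. By (H1),
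\[
 C^B_{\vec A}(\beta\Delta^{2j})=q^{\,j(\kappa_B-\sum_ck_c\kappa_{A^c})}\,C^B_{\vec A}(\beta).
\]
Fix a monomial, and let $f_j$ be its coefficient in $v\Phi_{\beta\Delta^{2j}}$. Sequences of the form
\[
 j\longmapsto\sum_{e\in S}u_e(q)\,q^{ej},\qquad S\subset\Z\text{ finite},\quad u_e\in\Q(q),
\]
are closed under sums, products and Adams operations, so $(f_j)$ has this form. Write $\prod_{e\in S}(t-q^e)=\sum_i\alpha_it^i$. Then $\sum_i\alpha_if_{j+i}=0$ for all $j$, where $\alpha_i\in\Z[q^{\pm1}]$ and $\alpha_0$ is a unit. Since $f_j\in\Q[q^{\pm1}]$ for large $j$, descending induction gives $f_0\in\Q[q^{\pm1}]$.
\end{proof}

\section{Arithmetic integrality and completion of the proof}\label{sec:integral}

\subsection{Integer coefficients}
\begin{proof}[Proof of Theorem~\ref{thm:braid}]
By Section~\ref{sec:prelim}, the coefficients of $\Omega_\beta$ lie in $\Z((q^{-1}))$. By induction on the degree we can therefore factor
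\[
 \Omega_\beta=\prod_u\prod_{i\in\Z}(1-q^iu)^{-n_{i,u}},\qquad n_{i,u}\in\Z.
\]
Here $u$ runs over the nonconstant monomials in $x,y^1,\dots,y^L$, and for each $u$ we have $n_{i,u}=0$ when $i$ is large. Then $\Phi_\beta=\sum n_{i,u}q^iu$. Together with Proposition~\ref{prop:rational}, this places the coefficients of $v\Phi_\beta$ in $\Z((q^{-1}))\cap\Q[q^{\pm1}]=\Z[q^{\pm1}]$. By Lemma~\ref{lem:symmetry} they are fixed by $q\mapsto-q$ and $q\mapsto q^{-1}$, so they lie in $\Z[q^2+q^{-2}]=\Z[v]$.
\end{proof}

\subsection{Passage to framed links}
\begin{proof}[Proof of Theorem~\ref{thm:LMOV}]
By Alexander's theorem, the link is the closure of a braid $\beta$. A conjugation followed by a positive or negative stabilization changes the self-writhe of any chosen component by $\pm1$. We may therefore assume that the self-writhes are the given framings $\tau_c$.

Consider the substitution
\[
 p_m(x)\longmapsto a^{-m}-a^m,\qquad p_m(y^c)\longmapsto-a^{-m\tau_c}p_m(y^c).
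\]
By \eqref{eq:minus}, it sends
\[
 s_{B^t}[x/z]\longmapsto(-1)^{|B|}s_B[(a-a^{-1})/z],\qquad
 s_{A^t}[y^c/z]\longmapsto(-a^{-\tau_c})^{|A|}s_A[y^c/z].
\]
By \eqref{eq:parity}, \eqref{eq:satellite} and \eqref{eq:W}, it sends $\Omega_\beta$ to $\sum_{\vec A}W^{\vec\tau}_{\vec A}s_{\vec A}[y/z]$. It commutes with the Adams operations, so by \eqref{eq:P} it sends $\Phi_\beta$ to $\sum_{\vec A}P^{\vec\tau}_{\vec A}s_{\vec A}(y)$.

By Theorem~\ref{thm:braid}, the part of $v\Phi_\beta$ of any given $y$-degree is a polynomial over $\Z[v]$ in the complete symmetric functions $h_n(x)$ and $h_n(y^c)$. The substitution sends
\[
 \sum_nh_n(x)t^n\longmapsto\frac{1-at}{1-a^{-1}t},\qquad
 h_n(y^c)\longmapsto(-a^{-\tau_c})^ne_n(y^c),
\]
where $e_n$ is the elementary symmetric function. These images are integral over $\Z[a^{\pm1}]$, and the Schur functions are a $\Z$-basis of the ring of symmetric functions. Hence $vP^{\vec\tau}_{\vec A}\in\Z[v,a^{\pm1}]$.
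\end{proof}

\end{document}
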